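\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\kM}{\mathfrak{M}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\abar}{\bar{a}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\fim}{\textit{fim}}
\newcommand{\famm}{\textit{fam}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\KM}{KM}
\DeclareMathOperator{\law}{law}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Self-averaging, separation, and large numbers]{Self-averaging measures, separation, and the law of large numbers}
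\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conant, Gannon, and Hanson proved that, in any first-order theory, \fim\ Keisler measures are self-averaging and self-averaging measures are \famm. We give a short proof of this theorem from the Hahn--Banach separation theorem, Chebyshev's inequality, and compactness of a type space. The same argument shows that self-averaging measures are \fim, a stronger statement whose known proof uses both the earlier theorem and randomizations. We also give a direct proof that these conditions are equivalent to generic stability of the associated type in the randomization.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the search, carried out in \cite{CoGa,CGH1,CGH2,CGH3}, for the right notion of generic stability for Keisler measures outside of NIP theories. Let $\mu$ be a global measure which is Borel-definable over a small model $M$. Three properties will be involved.
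\begin{enumerate}[$(1)$]
\item $\mu$ is \fim. This condition, due to Hrushovski, Pillay, and Simon \cite{HPS}, asks that a long $\mu^{(n)}$-random tuple be very likely to approximate $\mu$ on all instances of a given formula.
\item $\mu$ is \emph{self-averaging}. This condition, from \cite{CGH2}, asks that the marginals of every global extension of $\mu^{(\omega)}|_M$ converge to $\mu$.
\item $\mu$ is \famm. Here approximating tuples must exist in $M$, but nothing is said about their probability.
\end{enumerate}
Our purpose is to give a simpler proof of the following theorem of Conant, Gannon, and Hanson \cite[Theorem 2.7]{CGH2}:
\[
\text{\fim\ over }M\quad\Rightarrow\quad\text{self-averaging over }M\quad\Rightarrow\quad\text{\famm\ over }M.
\]

The difficulty lies in the second implication. Its hypothesis treats one parameter $b$ at a time, whereas its conclusion calls for one tuple that serves every $b$. In \cite{CGH2} the required uniformity is built up in stages. A topological lemma on closed families of convergent sequences (Lemma 2.3 there) gives definability of $\mu$ (Corollary 2.4) and a uniform version of self-averaging (Proposition 2.5). An ultralimit of measures then shows that the resulting estimates survive small perturbations of $\mu^{(\omega)}|_M$ (Lemma 2.9 and Proposition 2.10). Finally, $\mu^{(\omega)}|_M$ is perturbed to a finitely supported measure.

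The same authors have recently shown that self-averaging implies \fim\ \cite[Theorem 1.1]{CGH3}; see also related work of Khanaki \cite{Khan}. This does not shorten the argument above, which it takes as an input \cite[Lemma 4.7]{CGH3}. It continues with an analysis of extreme points in convex sets of symmetric measures, and reaches \fim\ by way of the randomization of the theory.

The proof given here uses none of these intermediate results. Suppose that $\mu$ is self-averaging and $\mu(\varphi(x,b))<s$. One application of the separation theorem produces an inequality
\[
\sum_{i<k}t_i\,\varphi(x_i,b)\leq h(x_0,\ldots,x_{k-1}),
\]
in which the left side is a convex combination and $h$ is an $M$-definable function with mean less than $s$. This inequality is a first-order property of $b$ over $M$, so it holds on a whole neighborhood of $\tp(b/M)$. Averaging its shifts bounds the empirical frequency of $\varphi(x,c)$, for all $c$ in that neighborhood at once, by an average of shifts of $h$. Chebyshev's inequality controls the latter, and finitely many neighborhoods cover $S_y(M)$. The outcome is that most long tuples approximate $\mu$, so we obtain \fim\ together with \famm.

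Several ingredients have precedents. The separation step is modeled on Mazur's lemma and on the measure extension theorem of {\L}o\'{s} and Marczewski \cite{LosMar}. Bounding $\varphi(x,b)$ by formulas over $M$ and then covering $S_y(M)$ is how smooth measures are characterized in \cite[Lemma 2.3]{HPS}, which corresponds to the case $k=1$. Deriving a uniform law of large numbers from finitely many such bounds is the bracketing method of Blum \cite{Blum} and DeHardt \cite{DeH}. A second moment estimate similar to ours is used in \cite[Lemma 4.9]{CGH3} to prove extremality of $\mu^{(\omega)}|_M$. For the implication from \fim\ to self-averaging we keep the averaging idea of \cite{CGH2}, and only remove the auxiliary constructions around it.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:main} contains the proof. Section \ref{sec:random} is a supplement on the type $r_\mu$ that Ben Yaacov associates to $\mu$ in the randomization. There we reprove the result of \cite{CGH2} that generic stability of $r_\mu$ lies between \fim\ and self-averaging. As in that paper, the underlying theory is discrete. We do not address the extension to continuous theories obtained in \cite{CGH3}.

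\section{Preliminaries}\label{sec:prelim}

Fix a complete $\cL$-theory $T$, a monster model $\cU$, and a small model $M\prec\cU$. Single letters may denote tuples. We let $\xbar=(x_i)_{i<\omega}$ be a sequence of copies of $x$, with initial segments $x_{<n}$. Background on Keisler measures can be found in \cite{CGH1}.

\subsection{Simple functions and separation}

We identify each formula with its $\{0,1\}$-valued indicator function on $\cU$. A \textbf{simple function over $A$} is a real linear combination of $\cL_A$-formulas, and $\|f\|$ denotes its supremum norm. An inequality between simple functions over $A$ is a Boolean combination of the formulas occurring in them, so it is again an $\cL_A$-formula.

The set of Keisler measures over $A$ in the variables $x$ is written $\kM_x(A)$. By linearity, such a measure is the same thing as a linear functional $\lambda$ on the simple functions over $A$ which is positive (that is, $\lambda(f)\geq 0$ for $f\geq 0$) and satisfies $\lambda(1)=1$. It also extends uniquely to a regular Borel probability measure on $S_x(A)$.

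We use the Hahn--Banach theorem in the following form \cite[Theorem 3.4(a)]{Rudin}.

\begin{fact}\label{fact:HB}
Let $O$ and $C$ be disjoint nonempty convex subsets of a real normed space, with $O$ open. Then there are a linear functional $\lambda$ and a real number $t$ such that $\lambda(f)<t\leq\lambda(g)$ for all $f\in O$ and $g\in C$.
\end{fact}

\subsection{Morley powers}

A measure $\mu\in\kM_x(\cU)$ is \textbf{Borel-definable} (respectively, \textbf{definable}) \textbf{over $M$} if, for each $\cL$-formula $\varphi(x,y)$, the rule
\[
F^\varphi_\mu(\tp(b/M))=\mu(\varphi(x,b))
\]
gives a well-defined Borel (respectively, continuous) function on $S_y(M)$. The same then holds for $\cL_A$-formulas and $S_y(A)$, for any small $A\supseteq M$. \emph{From now on, $\mu$ is Borel-definable over $M$.}

Let $\mu^{(0)}$ be the trivial measure in no variables. Given a formula $\beta(x_{<n},x_n)$ over a small set $A\supseteq M$, put
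\begin{equation}\label{eq:power}
\mu^{(n+1)}(\beta)=\int_{S_{x_{<n}}(A)}F\,d\mu^{(n)},\quad\text{where }F(\tp(\abar/A))=\mu(\beta(\abar,x)).
\end{equation}
The union of these \textbf{Morley powers} is the global measure $\mu^{(\omega)}\in\kM_{\xbar}(\cU)$. We need just two standard properties of it. Since Morley products of Borel-definable measures need not be associative \cite{CGH1}, we check them from the definition.

\begin{fact}\label{fact:iid}
Let $\alpha$ and $\beta$ be simple functions over $\cU$.
\begin{enumerate}[$(a)$]
\item If $\beta=\beta(x_{<n})$ and $i_0<\dots<i_{n-1}$, then $\mu^{(\omega)}(\beta(x_{i_0},\ldots,x_{i_{n-1}}))=\mu^{(n)}(\beta)$.
\item If all variables of $\alpha$ have smaller index than all variables of $\beta$, then $\mu^{(\omega)}(\alpha\beta)=\mu^{(\omega)}(\alpha)\mu^{(\omega)}(\beta)$.
\end{enumerate}
\end{fact}

\begin{proof}
We may take $\alpha$ and $\beta$ to be formulas over a small $A\supseteq M$. Both parts follow once we show that
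\[
\mu^{(\omega)}\big(\alpha(x_{<k})\,\beta(x_{i_0},\ldots,x_{i_{n-1}})\big)=\mu^{(\omega)}(\alpha)\,\mu^{(n)}(\beta)
\]
whenever $k\leq i_0<\dots<i_{n-1}$. This is trivial for $n=0$. For $n+1$ indices, let $F$ be as in \eqref{eq:power}, and let $\pi\colon S_{x_{<i_n}}(A)\to S_{x_{<n}}(A)$ select the coordinates $i_0,\ldots,i_{n-1}$. The left side is then $\int\alpha\cdot(F\circ\pi)\,d\mu^{(i_n)}$. By induction, the pushforward of $\alpha\,d\mu^{(i_n)}$ along $\pi$ agrees with $\mu^{(\omega)}(\alpha)\mu^{(n)}$ on clopen sets. Both measures are regular, so they are equal. Integrating $F$ gives the right side.
\end{proof}

\subsection{Finite approximations}

For an $\cL$-formula $\varphi(x,y)$ and $n\geq 1$, consider the simple function
\[
\Av^\varphi_n(x_{<n},y)=\frac1n\sum_{i<n}\varphi(x_i,y).
\]
Call $\abar\in(\cU^x)^n$ a \textbf{$(\varphi,\e)$-approximation} if $|\Av^\varphi_n(\abar,c)-\mu(\varphi(x,c))|<\e$ for every $c\in\cU^y$.

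\begin{definition}[\famm\ and \fim]\leavevmode
\begin{enumerate}[$(1)$]
\item $\mu$ is \textbf{\famm\ over $M$} if $M$ contains a $(\varphi,\e)$-approximation for every $\varphi$ and every $\e>0$.
\item $\mu$ is \textbf{\fim\ over $M$} if every $\varphi$ admits consistent $\cL_M$-formulas $\theta_n(x_{<n})$, for $n\geq1$, such that $\mu^{(n)}(\theta_n)\to1$ and, for each $\e>0$ and all sufficiently large $n$, every realization of $\theta_n$ is a $(\varphi,\e)$-approximation.
\end{enumerate}
\end{definition}

\section{Self-averaging measures}\label{sec:main}

We begin with the central definition of \cite{CGH2}.

\begin{definition}[self-averaging]
Write $\KM(\mu/M)$ for the set of all $\lambda\in\kM_{\xbar}(\cU)$ that agree with $\mu^{(\omega)}$ on $\cL_M$-formulas. Its members are called \textbf{Keisler-Morley measures}. The measure $\mu$ is \textbf{self-averaging over $M$} if $\lambda(\varphi(x_i,b))\to\mu(\varphi(x,b))$ as $i\to\infty$, for all $\lambda\in\KM(\mu/M)$, all $\cL$-formulas $\varphi(x,y)$, and all $b\in\cU^y$.
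\end{definition}

The following statement is \cite[Theorem 2.7]{CGH2}, with the conclusion of $(b)$ strengthened to \fim\ as in \cite{CGH3}.

\begin{theorem}\label{thm:main}
The following hold for every $\mu\in\kM_x(\cU)$ that is Borel-definable over $M$, where all properties are taken over $M$.
\begin{enumerate}[$(a)$]
\item If $\mu$ is \fim, then $\mu$ is self-averaging.
\item If $\mu$ is self-averaging, then $\mu$ is definable, \famm, and \fim.
\end{enumerate}
\end{theorem}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:main}$(a)$}}]
Fix $\varphi(x,y)$ and $\e>0$. Choose $n$ and an $\cL_M$-formula $\theta(x_{<n})$ such that $\mu^{(n)}(\neg\theta)<\e$ and all realizations of $\theta$ are $(\varphi,\e)$-approximations. Then, for all $\abar$ and $c$ in $\cU$,
\begin{equation}\label{eq:fim}
|\Av^\varphi_n(\abar,c)-\mu(\varphi(x,c))|\leq\e+(\neg\theta)(\abar).
\end{equation}
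Let $\lambda\in\KM(\mu/M)$, $b\in\cU^y$, and $r=\mu(\varphi(x,b))$. Given $i_0<\dots<i_{n-1}$, read \eqref{eq:fim} with $c=b$ as an inequality between simple functions of $x_{i_0},\ldots,x_{i_{n-1}}$, and apply $\lambda$. Since $\theta$ is over $M$, Fact \ref{fact:iid}$(a)$ gives
\[
\Big|\frac1n\sum_{j<n}\lambda(\varphi(x_{i_j},b))-r\Big|\leq\e+\mu^{(n)}(\neg\theta)<2\e.
\]
Hence fewer than $n$ of the numbers $\lambda(\varphi(x_i,b))$ are at least $r+2\e$, and fewer than $n$ are at most $r-2\e$. As $\e$ was arbitrary, they converge to $r$.
\end{proof}

For part $(b)$ we use two lemmas. The first is the only place where the definition of self-averaging is invoked.

\begin{lemma}\label{lem:sep}
Suppose $\mu$ is self-averaging over $M$ and $\mu(\varphi(x,b))<s$. Then there are real numbers $t_0,\ldots,t_{k-1}\geq0$ with sum $1$, and a simple function $h(x_{<k})$ over $M$, such that
\[
\mu^{(\omega)}(h)<s\quad\text{and}\quad\sum_{i<k}t_i\,\varphi(x_i,b)\leq h(x_{<k})\ \text{ everywhere.}
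\]
\end{lemma}

\begin{proof}
Work in the normed space of simple functions over $\cU$ in the variables $\xbar$. Let $C$ be the convex hull of $\{\varphi(x_i,b):i<\omega\}$, and let
\[
O=\{f: f\leq h\text{ for some simple $h$ over $M$ with }\mu^{(\omega)}(h)<s\}.
\]
The set $O$ is convex and contains every constant less than $s$. It is open, since a small positive constant can be added to $h$. Because zero weights are allowed, the lemma just says that $O$ meets $C$. Suppose it does not, and take $\lambda$ and $t$ from Fact \ref{fact:HB}.

If $u\leq h$ for some $h$ over $M$ with $\mu^{(\omega)}(h)=0$, then $s-1+mu\in O$ for all $m>0$. Since $\lambda$ is bounded above on $O$, this forces $\lambda(u)\leq0$. The case $h=0$ shows that $\lambda$ is positive. The case $u=h$, applied to both $h$ and $-h$, shows that $\lambda(h)=0$ whenever $h$ is over $M$ and $\mu^{(\omega)}(h)=0$.

Positivity gives $|\lambda(f)|\leq\|f\|\lambda(1)$, and $\lambda\neq0$, so we may rescale $\lambda$ and $t$ to have $\lambda(1)=1$. Now $\lambda$ is a global Keisler measure, and $\lambda(h-\mu^{(\omega)}(h))=0$ for every simple $h$ over $M$. Thus $\lambda\in\KM(\mu/M)$. But $O$ contains all constants less than $s$, so
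\[
\mu(\varphi(x,b))<s\leq t\leq\lambda(\varphi(x_i,b))\quad\text{for all }i<\omega.
\]
This contradicts self-averaging.
\end{proof}

Next we turn this inequality into a law of large numbers that is uniform on a neighborhood of $\tp(b/M)$.

\begin{lemma}\label{lem:local}
Suppose $\mu$ is self-averaging over $M$ and $\mu(\varphi(x,b))<s$. Then there is some $\psi(y)\in\tp(b/M)$ such that
\[
\lim_{n\to\infty}\mu^{(n)}\Big(\forall y\big(\psi(y)\rightarrow\Av^\varphi_n(x_{<n},y)<s\big)\Big)=1.
\]
\end{lemma}

\begin{proof}
Take $t_0,\ldots,t_{k-1}$ and $h$ from Lemma \ref{lem:sep}, and let $\psi(y)$ be the $\cL_M$-formula
\[
\forall x_{<k}\Big(\sum_{i<k}t_i\,\varphi(x_i,y)\leq h(x_{<k})\Big).
\]
Put $h_j=h(x_j,\ldots,x_{j+k-1})$ and $H_n=\frac1n\sum_{j<n}h_j$. Let $c$ satisfy $\psi$. For each $i<k$ we have $\sum_{j<n}\varphi(x_j,c)\leq k+\sum_{j<n}\varphi(x_{j+i},c)$. Multiplying by $t_i/n$ and summing over $i$, we get
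\[
\Av^\varphi_n(x_{<n},c)\leq \frac kn+H_n.
\]
The right side does not depend on $c$, so it is enough to show that it is less than $s$ with $\mu^{(\omega)}$-probability tending to $1$. By Fact \ref{fact:iid}, each $h_j$ has mean $\mu^{(\omega)}(h)$, and $h_j$ and $h_l$ are uncorrelated when $|j-l|\geq k$. So $H_n$ has mean $\mu^{(\omega)}(h)<s$ and variance at most $2k\|h\|^2/n$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:main}$(b)$}}]
Fix $\varphi(x,y)$ and $\e>0$. Given $b\in\cU^y$, write $r_b=\mu(\varphi(x,b))$. Apply Lemma \ref{lem:local} to $\varphi$ with $s=r_b+\e$, and to $\neg\varphi$ with $s=1-r_b+\e$. Let $\psi_b(y)\in\tp(b/M)$ be the conjunction of the two resulting formulas. Then the $\cL_M$-formulas
\[
\theta_{b,n}(x_{<n}):=\forall y\big(\psi_b(y)\rightarrow|\Av^\varphi_n(x_{<n},y)-r_b|<\e\big)
\]
satisfy $\mu^{(n)}(\theta_{b,n})\to1$. If $\psi_b(c)$ holds, then $|\Av^\varphi_n(x_{<n},c)-r_b|\leq\e+\neg\theta_{b,n}$ everywhere. Apply the global measure $\mu^{(n)}$, whose marginals all equal $\mu$, and let $n\to\infty$. This yields
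\begin{equation}\label{eq:cont}
|\mu(\varphi(x,c))-r_b|\leq\e\quad\text{whenever }\cU\models\psi_b(c).
\end{equation}
As $\varphi$, $b$, and $\e$ are arbitrary, $\mu$ is definable over $M$.

By compactness, finitely many formulas $\psi_{b_1},\ldots,\psi_{b_l}$ cover $S_y(M)$. Set $\theta^\e_n=\theta_{b_1,n}\wedge\dots\wedge\theta_{b_l,n}$. Then $\mu^{(n)}(\theta_n^\e)\to1$, and by \eqref{eq:cont} every realization of $\theta^\e_n$ is a $(\varphi,2\e)$-approximation. For large $n$ the $\cL_M$-formula $\theta^\e_n$ is consistent, hence realized in $M$. So $\mu$ is \famm\ over $M$.

To obtain \fim, choose $n_1<n_2<\cdots$ with $\mu^{(n)}(\theta^{1/m}_n)>1-\frac1m$ for all $n\geq n_m$. Let $\theta_n$ be $\theta^{1/m}_n$ when $n_m\leq n<n_{m+1}$, and a tautology when $n<n_1$. These formulas witness that $\mu$ is \fim\ over $M$.
\end{proof}

\begin{remark}\label{rem:order}
The recursion displayed in \cite{CGH2} lists the variables of $\mu^{(n)}$ in the opposite order to \eqref{eq:power}. Both parts of Fact \ref{fact:iid} are preserved when every $\mu^{(n)}$ is reversed, and this section uses nothing else about Morley powers. So the proof is valid under either convention. Since \fim\ clearly does not depend on the convention, neither does self-averaging.
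\end{remark}

\begin{remark}
The bound on the number of exceptional indices in the proof of $(a)$ depends on neither $b$ nor $\lambda$. Thus uniform self-averaging \cite[Proposition 2.5]{CGH2}, like definability, comes out here as a consequence. Also, \cite[Remark 2.14]{CGH2} warns that the law of large numbers may not apply to a Keisler-Morley measure. This issue does not arise in Lemma \ref{lem:local}, where the only measure involved is $\mu^{(\omega)}$.
\end{remark}

\section{Generic stability in the randomization}\label{sec:random}

We now recover the implications involving $r_\mu$ from \cite[Corollary 3.19 and Remark 3.21]{CGH2}. The point is that \eqref{eq:fim} can be integrated just as well when the parameter $c$ is random. This removes the need to develop \fim\ in continuous logic, or to show that $\mu\mapsto r_\mu$ commutes with Morley products.

\subsection{The type $r_\mu$}

Fix an atomless probability space $(\Omega,\Pb)$. For $N\models T$, the finite-valued measurable maps $\Omega\to N$ are dense in a model $N^\Omega$ of the continuous theory $T^R$, the \textbf{randomization} of $T$ \cite{BYK}. Each $\cL$-formula $\chi(z)$ gives a formula $\Eb[\chi(z)]$ of $T^R$, whose value at a finite-valued map $g$ is the probability that $\chi(g)$ holds. We have $M^\Omega\preceq\cU^\Omega\preceq\cC$, where $\cC$ is a monster model of $T^R$ in which $\cU^\Omega$ is small. We identify elements of $\cU$ with constant maps and, as is customary, suppress the sort of events. The next fact combines the axioms of $T^R$ with quantifier elimination \cite[Theorem 2.9]{BYK}.

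\begin{fact}\label{fact:QE}
For any tuple $g$ from $\cC$, the map $\chi\mapsto\Eb[\chi(g)]$ is a Keisler measure over $\emptyset$, and it determines $\tp(g)$.
\end{fact}

Allowing constants from $M$ in $\chi$, we obtain a Keisler measure over $M$, which we denote by $\law(g)$. When $\mu$ is definable over $M$, Ben Yaacov \cite{BYT} defines $r_\mu\in S_x(\cC)$ as the $M^\Omega$-definable type given by
\begin{equation}\label{eq:rmu}
(\Eb[\varphi(x,g)])^{r_\mu}=\int_{S_y(M)}F^\varphi_\mu\,d\law(g)
\end{equation}
for all $\cL_M$-formulas $\varphi(x,y)$ and all $g\in\cC^y$ (this formulation follows \cite[Section 2]{CGH3}). A \textbf{Morley sequence} in $r_\mu$ over $M^\Omega$ is a sequence $(a_i)_{i<\omega}$ in which each $a_n$ realizes $r_\mu|_{M^\Omega a_{<n}}$. The type $r_\mu$ is \textbf{generically stable over $M^\Omega$} if $\tp(a_i/\cC)\to r_\mu$ for every such sequence.

\subsection{Comparison with \fim\ and self-averaging}

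Translating between parameters in $\cC$ and measures in additional variables is an idea from \cite[Section 3]{CGK} and \cite[Proposition 4.4]{CGH3}. The sequence in part $(b)$ below realizes Ben Yaacov's natural extension of $\lambda$ \cite{BYT}, and that part spells out the saturation argument indicated in \cite[Remark 3.21]{CGH2}.

\begin{proposition}\label{prop:random}
Let $\mu$ be definable over $M$.
\begin{enumerate}[$(a)$]
\item If $\mu$ is \fim\ over $M$, then $r_\mu$ is generically stable over $M^\Omega$.
\item If $r_\mu$ is generically stable over $M^\Omega$, then $\mu$ is self-averaging over $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part $(a)$. Let $(a_i)_{i<\omega}$ be a Morley sequence in $r_\mu$ over $M^\Omega$. Comparing \eqref{eq:rmu} with \eqref{eq:power}, we see by induction that $\law(a_{<n})=\mu^{(n)}|_M$ for all $n$. Fix an $\cL$-formula $\varphi(x,y)$, some $g\in\cC^y$, and $\e>0$. Choose $n$ and $\theta$ as for \eqref{eq:fim}. Both sides of \eqref{eq:fim} are continuous functions of $\tp(\abar c/M)$, so for $i_0<\dots<i_{n-1}$ we may integrate them against $\law(a_{i_0},\ldots,a_{i_{n-1}},g)$. By \eqref{eq:rmu} and Fact \ref{fact:iid}$(a)$,
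\[
\Big|\frac1n\sum_{j<n}\Eb[\varphi(a_{i_j},g)]-(\Eb[\varphi(x,g)])^{r_\mu}\Big|\leq\e+\mu^{(n)}(\neg\theta)<2\e.
\]
As before, it follows that $\Eb[\varphi(a_i,g)]\to(\Eb[\varphi(x,g)])^{r_\mu}$. By Fact \ref{fact:QE}, $r_\mu$ is the only cluster point of the sequence $\tp(a_i/\cC)$ in the compact space $S_x(\cC)$, so it is the limit.

Part $(b)$. Fix $\lambda\in\KM(\mu/M)$. We first find $\abar=(a_i)_{i<\omega}$ in $\cC$ such that
\begin{equation}\label{eq:indep}
\Eb[\chi(\abar,g)]=\sum_c\Pb(g=c)\,\lambda(\chi(\xbar,c))
\end{equation}
for every $\cL_M$-formula $\chi(\xbar,z)$ and every finite-valued measurable $g\colon\Omega\to\cU^z$, where $c$ runs over the values of $g$. Finitely many of these conditions involve finitely many formulas $\chi(\xbar,c)$. Pick a point in each atom of the Boolean algebra that those formulas generate. As $\Omega$ is atomless, there is a random tuple, independent of the finitely many maps $g$ involved, which takes each chosen point with probability the $\lambda$-measure of its atom. This tuple satisfies the given conditions, so $\abar$ exists by saturation.

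Suppose now that $g$ takes its values in $M$. Then \eqref{eq:indep} says that $\law(a_{<n},g)$ is the mixture, with weights $\Pb(g=c)$, of the measures $\chi(x_{<n},z)\mapsto\mu^{(n)}(\chi(x_{<n},c))$. Using \eqref{eq:rmu}, \eqref{eq:power}, and then \eqref{eq:indep} again, we get
\begin{align*}
(\Eb[\chi(a_{<n},x,g)])^{r_\mu}&=\sum_c\Pb(g=c)\,\mu^{(n+1)}(\chi(x_{<n},x_n,c))\\
&=\Eb[\chi(a_{<n},a_n,g)]
\end{align*}
for every $\cL$-formula $\chi(x_{<n},x,z)$. Such maps $g$ are dense in $M^\Omega$, so by Fact \ref{fact:QE} the sequence $\abar$ is a Morley sequence in $r_\mu$ over $M^\Omega$. Therefore, for any $\cL$-formula $\varphi(x,y)$ and $b\in\cU^y$,
\[
\lambda(\varphi(x_i,b))=\Eb[\varphi(a_i,b)]\longrightarrow(\Eb[\varphi(x,b)])^{r_\mu}=\mu(\varphi(x,b)).\qedhere
\]
\end{proof}

Theorem \ref{thm:main} and Proposition \ref{prop:random} together give the discrete case of \cite[Theorem 1.1]{CGH3}.

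\begin{corollary}
For a measure $\mu\in\kM_x(\cU)$ that is Borel-definable over $M$, these conditions are equivalent:
\begin{enumerate}[$(i)$]
\item $\mu$ is \fim\ over $M$;
\item $\mu$ is definable over $M$ and $r_\mu$ is generically stable over $M^\Omega$;
\item $\mu$ is self-averaging over $M$.
\end{enumerate}
\end{corollary}

\end{document}
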